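\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dual}[2]{\langle #1, #2\rangle}
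\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Diffusion-approximation for a kinetic equation with random velocity redistribution: a proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Caillerie and Vovelle: the density of a kinetic equation with randomly perturbed velocity redistribution converges in law to the solution of a parabolic stochastic PDE. We test the tensor powers of the solution against one explicit corrector and identify the limit by its moments, under weaker hypotheses than the original ones. The original statement also contains an almost sure bound, with a deterministic constant, on the distance to local equilibrium. We show by an example that this bound is false. We prove that it holds in the mean, and almost surely with a random constant.
\end{abstract}

\tableofcontents

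\section{Introduction}

Fix a probability measure $\nu$ on a Borel subset $V$ of the closed unit ball of $\R^d$, and write $\T^d=\R^d/\mathbb{Z}^d$. Our subject is the limit $\eps\to0$ in the equation
\begin{equation}\label{eq:kin}
\partial_t f^\eps+\frac1\eps v\cdot\nabla_x f^\eps=\frac1{\eps^2}\big(\rho^\eps(M+v\cdot\nabla_x m^\eps_t)-f^\eps\big),\qquad \rho^\eps=\int_V f^\eps\,d\nu,
\end{equation}
on $\R_+\times\T^d\times V$, with a deterministic initial datum $f^\eps_\ini$. Here $(m_t)$ is a stationary random field on $\T^d$ and $m^\eps_t=m_{t/\eps^2}$. A superscript $\eps$ on any other stationary process will denote the same change of time. Write $J(f)=\int_V vf\,d\nu$ and $K(f)=\int_V v\otimes v\,f\,d\nu$. Our hypotheses on $\nu$ and on the function $M=M(v)$ are that, for some $\alpha\in(0,1)$,
\begin{equation}\label{hyp:M}
\alpha\le M\le\alpha^{-1},\qquad \int_V M\,d\nu=1,\qquad J(1)=J(M)=0,\qquad K(1)\text{ is positive definite}.
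\end{equation}
If the transport term is removed from \eqref{eq:kin}, the equation is solved by the local equilibria $\rho(x)\bar M^\eps_t$, where
\begin{equation}\label{def:barM}
\bar M_t=M+v\cdot\nabla_x w_t,\qquad w_t=\int_0^\infty e^{-s}m_{t-s}\,ds.
\end{equation}
The main theorem of Caillerie and Vovelle \cite[Theorem~1.2]{CV} asserts that $f^\eps$ stays close to $\rho^\eps\bar M^\eps$ and that $\rho^\eps$ converges in law to the solution of a stochastic PDE. We describe the field $(m_t)$ in Section~\ref{sec:driving}. The result, and its relation to \cite{CV} and to other works, are given in Section~\ref{sec:main}.

\subsection{The driving process}\label{sec:driving}

Let $F=C^r(\T^d)$, where $r\ge3$ is an integer, normed by the supremum of the partial derivatives of order at most $r$. Let $(m_t)_{t\in\R}$ be a c\`adl\`ag Markov process, stationary and time-homogeneous, on a Borel set $\mathtt F\subset F$. We put $\F_t=\sigma(m_s;s\le t)$ and denote by $m(t;a)$ the process started from $a\in\mathtt F$. We require the process to be bounded and centred:
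\begin{equation}\label{hyp:m}
\|a\|_F\le b\ \text{ and }\ |\nabla_x a|\le\frac\alpha4\ \text{ for all }a\in\mathtt F,\qquad \E m_0=0.
\end{equation}
We also require it to be mixing. This means that there is a non-increasing $\gamma\in L^1(\R_+)$ such that, for each $a\in\mathtt F$, some coupling $(\hat m,\hat m')$ of $(m(t;a))_{t\ge0}$ and $(m_t)_{t\ge0}$ satisfies
\begin{equation}\label{hyp:mix}
\E\|\hat m_t-\hat m'_t\|_F\le b\,\gamma(t),\qquad t\ge0.
\end{equation}
In particular $\|\E m(t;a)\|_F\le b\gamma(t)$. The resolvent
\[
U_\lambda\theta(a)=\int_0^\infty e^{-\lambda t}\,\E\theta(m(t;a))\,dt,
\]
defined for $\lambda>0$ and bounded Borel $\theta$, therefore makes sense also for $\lambda=0$ when $\theta$ is linear and continuous. On such $\theta$, Fubini's theorem gives $U_0U_1=U_1U_0=U_0-U_1$. We set
\begin{equation}\label{def:n}
n_t=(U_0\Id)(m_t)=\int_t^\infty\E[m_s|\F_t]\,ds,\qquad \chi(a)=K(1)\nabla_x a\quad(a\in F).
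\end{equation}
The processes $m_t$, $w_t$, $n_t$ are adapted, jointly stationary and bounded in $F$.

\subsection{Main result}\label{sec:main}

The limit equation is
\begin{equation}\label{eq:lim}
d\rho^0=\divv(K^*\nabla\rho^0+\Psi\rho^0)\,dt+\sqrt2\,\divv(\rho^0S^{1/2}dW),\qquad\rho^0_0=\rho_\ini.
\end{equation}
The noise $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$, the coefficients are
\begin{equation}\label{def:coeff}
K^*=K(M)+\E\big[(U_0U_1\chi)(m_0)\otimes\chi(m_0)\big],\qquad
\Psi=\E\big[\divv\chi(m_0)\,(U_0U_1\chi)(m_0)\big],
\end{equation}
and $S$ is the symmetric integral operator on $L^2(\T^d;\R^d)$ with kernel
\begin{equation}\label{def:Gamma}
\Gamma(x,y)=\tfrac12\,\E\big[\chi(n_0)(x)\otimes\chi(m_0)(y)+\chi(m_0)(x)\otimes\chi(n_0)(y)\big].
\end{equation}
We will see that $S\ge0$. A \emph{solution} of \eqref{eq:lim} on $[0,T]$ is an adapted process in $L^2(\Omega\times(0,T);H^1(\T^d))$, with continuous paths in $L^2(\T^d)$, which satisfies the equation in $H^{-1}(\T^d)$.

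\begin{theorem}\label{th:main}
Assume \eqref{hyp:M}, \eqref{hyp:m} and \eqref{hyp:mix}. For $0<\eps<1$, let $f^\eps$ solve \eqref{eq:kin} with data such that
\[
f^\eps_\ini\ge0,\qquad\|f^\eps_\ini\|_{L^2(\T^d\times V)}\le C_\ini,\qquad\int_Vf^\eps_\ini\,d\nu\to\rho_\ini\ \text{ in }L^2(\T^d).
\]
\begin{enumerate}
\item[(i)] For all $T,\sigma>0$, Equation~\eqref{eq:lim} has a unique solution $\rho^0$, and $\rho^\eps\to\rho^0$ in law in $C([0,T];H^{-\sigma}(\T^d))$.
\item[(ii)] There is a constant $C$, depending only on $d,\alpha,b,\|\gamma\|_{L^1}$, such that for all $t\ge0$
\begin{equation}\label{est:mean}
\E\int_0^t\|f^\eps_s-\rho^\eps_s\bar M^\eps_s\|^2_{L^2(\T^d\times V)}\,ds\le C\,C_\ini^2e^{Ct}\eps^2.
\end{equation}
Moreover, there are random variables $\Lambda^\eps$ with $\PP(\Lambda^\eps>\lambda)\le C/\lambda$ for all $\lambda>0$ such that, almost surely, for all $t\ge0$,
\begin{equation}\label{est:as}
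\|f^\eps_t\|^2_{L^2(\T^d\times V)}+\frac1{\eps^2}\int_0^t\|f^\eps_s-\rho^\eps_s\bar M^\eps_s\|^2_{L^2(\T^d\times V)}\,ds\le\Lambda^\eps C_\ini^2e^{Ct}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) contains the whole convergence statement of \cite[Theorem~1.2]{CV}. Part (ii) is weaker than the other assertion of that theorem, which bounds the integral in \eqref{est:mean} by $\alpha^{-2}C_\ini^2e^t\eps^2$ almost surely. That assertion is false, and no other deterministic constant would make it true.

\begin{proposition}\label{prop:counter}
There are data satisfying all the hypotheses of \cite[Theorem~1.2]{CV} for which
\[
\frac1{\eps^2}\operatorname*{ess\,sup}_{\omega\in\Omega}\int_0^1\|f^\eps_t-\rho^\eps_t\bar M^\eps_t\|^2_{L^2(\T^d\times V)}\,dt\longrightarrow+\infty\qquad\text{as }\eps\to0.
\]
\end{proposition}

\begin{remark}[The entropy estimate of \cite{CV}]
The error lies in the bound on the transport term in the proof of \cite[Proposition~4.1]{CV}. At a local equilibrium the dissipation vanishes, whereas this term equals $-\frac1{2\eps}\int\rho^2\divv\chi(w^\eps_t)\,dx$, which is of order $1/\eps$. The convergence proof in \cite{CV} uses the $L^2$ bound given by that proposition, so \eqref{est:as} also fills a gap there.
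\end{remark}

\begin{remark}[Hypotheses and conventions]
The hypotheses of \cite{CV} imply ours.\footnote{There $r>2+d/2$ and $b\le\alpha/4$. By periodicity $\|\partial_ia\|_\infty\le2^{1-r}\|\partial_i^ra\|_\infty$, so that $|\nabla a|\le\sqrt d\,2^{1-r}b\le\alpha/4$.} We do not need the vanishing of the third moments of $M$, the H\"older regularity of $\rho_\ini$, or the assumed bound on the generator of $(m_t)$ applied to squares of linear functionals of $U_0\chi$.

In \cite{CV}, $S$ is given the kernel $\E[\chi(n_0)(x)\otimes\chi(m_0)(y)]$ and is treated as a symmetric operator. When it is symmetric, it is our $S$. In general one must take the symmetric part, as in \eqref{def:Gamma}, which leaves the quadratic form unchanged. Finally, \cite{CV} quotes from \cite{DuLiu} a classical solution of \eqref{eq:lim}, with two space derivatives bounded in $L^p(\Omega)$, $p\ge2$. Such a solution is also a solution in our sense, so by uniqueness it is the same process $\rho^0$.
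\end{remark}

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{CV} applies the perturbed test-function method of \cite{PSV} to the Markov process $(f^\eps,m^\eps)$. It describes the domain of the generator, solves Poisson equations on a function space to obtain two correctors, represents the limit martingale as a stochastic integral, and proves uniqueness by means of a backward stochastic PDE. The perturbed test-function method is also the basis of \cite{DV12,DV21,DRV,RR,BRR}, which treat other kinetic models. We know of no other proof for \eqref{eq:kin}.

None of these four steps is needed here. Since \eqref{eq:kin} is linear and conserves mass, the law of $\rho^\eps$ is determined by expectations of \emph{linear} functionals of the tensor powers $(f^\eps)^{\otimes N}$. One identity for these functionals, Proposition~\ref{prop:corrector}, yields both the time regularity and the limit generator. The limit moments then solve deterministic parabolic equations. We use three textbook theorems, each stated where it is applied: Kurtz's tightness criterion, the variational existence theorem for linear stochastic PDEs, and Schauder's existence theorem.
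\end{remark}

\begin{remark}[Origin of the arguments]
For $N=1$ our corrector is the first corrector of \cite{CV}. The equilibrium $\bar M$, the relative entropy and the computation of its dissipation also come from \cite{CV}. Correcting an $L^2$ norm at order $\eps$ is an idea of \cite{DV12}, where the equilibrium is deterministic, and our proof that $S\ge0$ follows the same paper. The process $n_t$ is that of Gordin's martingale approximation \cite{Gordin}. Averaging by a short time delay goes back to Khasminskii \cite{Khas} and was used for transport equations by Poupaud and Vasseur \cite{PV}. Uniqueness by moment duality is a classical tool for measure-valued processes \cite{DH}, and the operators $L_N$ below are analogues of the generators of the $N$-point motions of a stochastic flow \cite{Kunita}.
\end{remark}

Section~\ref{sec:prelim} collects elementary facts about \eqref{eq:kin} and $(m_t)$. The corrector and the limit generator are computed in Section~\ref{sec:test}. In Section~\ref{sec:tight} we prove part (ii) of Theorem~\ref{th:main}, establish tightness and pass to the limit. Section~\ref{sec:limit} completes the proof of part (i). Proposition~\ref{prop:counter} is proved in the appendix.

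\section{Preliminary results}\label{sec:prelim}

\subsection{Notations}

We write $\dual{\cdot}{\cdot}$ for the integral of a product over all its space and velocity variables, and $\|\cdot\|$ for the $L^2$ norm. Constants $C,c>0$ are deterministic and independent of $\eps$. We put $g^\eps=f^\eps-\rho^\eps\bar M^\eps$, and within proofs we drop the superscript $\eps$ from $f^\eps$, $\rho^\eps$ and $g^\eps$.

Let $X$ and $G$ be progressively measurable processes with values in a separable Banach space $E$, bounded in $L^1(\Omega;E)$ on bounded time intervals. We say that $X$ \emph{has drift} $G$ if $X_t-\int_0^tG_s\,ds$ is a martingale. No regularity of the paths is implied. At fixed $\eps$, the filtration is $\F^\eps_t=\F_{t/\eps^2}$.

\begin{lemma}[Product rule]\label{lem:product}
Let $X$ have drift $G$. Let $\ell_t$ and $\dot\ell_t$ be random linear forms on $E$, whose norms have a deterministic bound on bounded time intervals. Suppose that, for each $a\in E$, the processes $\ell_t(a)$ and $\dot\ell_t(a)$ are progressively measurable and $\ell_t(a)=\ell_0(a)+\int_0^t\dot\ell_s(a)\,ds$. Then $\ell_t(X_t)$ has drift $\dot\ell_t(X_t)+\ell_t(G_t)$.
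\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Write $X_t=Z_t+\int_0^tG_s\,ds$. The usual product rule applies to $\ell_t(\int_0^tG_s\,ds)$. For the martingale $Z$ we have
\[
\ell_t(Z_t)-\ell_s(Z_s)-\int_s^t\dot\ell_u(Z_u)\,du=\ell_s(Z_t-Z_s)+\int_s^t\dot\ell_u(Z_t-Z_u)\,du,
\]
and the right-hand side has conditional expectation zero at time $s$.
\end{proof}

\subsection{The kinetic equation}

Put $\check M_t=M+v\cdot\nabla_xm_t$. By \eqref{hyp:M} and \eqref{hyp:m}, $\check M_t$ and $\bar M_t$ are probability densities on $(V,\nu)$ with values in $[3\alpha/4,2/\alpha]$. Since $\partial_tw_t=m_t-w_t$, they satisfy
\begin{equation}\label{eq:MM}
\partial_t\bar M_t=\check M_t-\bar M_t,\qquad J(\check M_t)=\chi(m_t),\qquad J(\bar M_t)=\chi(w_t).
\end{equation}
Equation~\eqref{eq:kin} is understood pathwise, in the mild form
\[
f^\eps_t(x,v)=e^{-t/\eps^2}f^\eps_\ini\big(x-\tfrac t\eps v,v\big)+\frac1{\eps^2}\int_0^te^{-(t-s)/\eps^2}(\rho^\eps_s\check M^\eps_s)\big(x-\tfrac{t-s}\eps v,v\big)\,ds.
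\]
The map $f\mapsto\check M^\eps_s\int_Vf\,d\nu$ preserves positivity and is uniformly bounded on each of the spaces $L^1$, $L^2$ and $L^2(V;H^1(\T^d))$. For data in any of these spaces, Picard iteration gives a unique continuous solution in that space. It is adapted, it is non-negative if the datum is, and its norm is at most $e^{Ct/\eps^2}$ times that of the datum. Integration against $1$ and $v$ gives, in the sense of distributions,
\begin{equation}\label{eq:moments}
\partial_t\rho^\eps+\frac1\eps\divv J(f^\eps)=0,\qquad
\partial_tJ(f^\eps)+\frac1\eps\divv K(f^\eps)=\frac1{\eps^2}\big(\rho^\eps\chi(m^\eps_t)-J(f^\eps)\big).
\end{equation}
In particular the mass is conserved, so that
\begin{equation}\label{eq:mass}
\|f^\eps_t\|_{L^1}=\|\rho^\eps_t\|_{L^1}\le C_\ini.
\end{equation}

\subsection{Consequences of mixing}

By \eqref{def:n}, $\E[n_t|\F_s]=n_s-\E[\int_s^tm_u\,du|\F_s]$ for $s\le t$. Hence
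\begin{equation}\label{eq:drifts}
n^\eps\text{ has drift }-\eps^{-2}m^\eps,\qquad w^\eps+n^\eps\text{ has drift }-\eps^{-2}w^\eps.
\end{equation}

\begin{lemma}[Loss of memory]\label{lem:memory}
Let $Y$ be an integrable, $\sigma(m_t;t\in\R)$-measurable random variable with values in a separable Banach space $E$. Then $\E[Y|\F_{-\tau}]\to\E Y$ in $L^1(\Omega;E)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Conditional expectations are contractions of $L^1$. By linearity and density we may therefore take $E=\R$ and $Y=h(m_{t_1},\dots,m_{t_k})$, with $h$ bounded and Lipschitz continuous. For large $\tau$, the Markov property and \eqref{hyp:mix} give $|\E[Y|\F_{-\tau}]-\E Y|\le C\sum_i\gamma(t_i+\tau)$, which tends to $0$.
\end{proof}

\begin{lemma}[Correlations]\label{lem:corr}
Let $B$ be a bounded bilinear form and $\ell$ a bounded linear form on $F$. Then
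\begin{align}
\E B(w_0,n_0)&=\E B\big(m_0,(U_0U_1\Id)(m_0)\big),\label{corr1}\\
\E B(w_0,w_0+n_0)&=\E B(m_0,n_0)\quad\text{if $B$ is symmetric},\label{corr2}\\
\E[\ell(m_0)\ell(n_0)]&\ge0.\label{corr3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
For a bounded Borel map $\theta\colon\mathtt F\to F$, stationarity and the Markov property give
\begin{equation}\label{corr0}
\E B(w_0,\theta(m_0))=\int_0^\infty e^{-s}\,\E B(m_0,\theta(m_s))\,ds=\E B(m_0,U_1\theta(m_0)).
\end{equation}
The choice $\theta=U_0\Id$ gives \eqref{corr1}. If $B$ is symmetric, the constant function $t\mapsto\E B(w_t,w_t)$ has derivative $2\E B(w_0,m_0-w_0)$. Thus $\E B(w_0,w_0+n_0)=\E B(w_0,m_0+n_0)$, and \eqref{corr2} follows from \eqref{corr0} because $U_1+U_1U_0=U_0$. Finally, the covariance of $\ell(m_t)$ is integrable, so
\[
\E[\ell(m_0)\ell(n_0)]=\int_0^\infty\E[\ell(m_0)\ell(m_s)]\,ds=\lim_{t\to\infty}\frac1{2t}\E\Big|\int_0^t\ell(m_s)\,ds\Big|^2\ge0.\qedhere
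\]
\end{proof}

\section{Test functions for the tensor powers}\label{sec:test}

\subsection{The corrector}

Fix $N\ge1$ and write $f^{\otimes N}=\prod_{k=1}^Nf(x_k,v_k)$. For $a\in F$, define the operators
\[
\TT=\sum_{k=1}^Nv_k\cdot\nabla_{x_k},\qquad\TT_a=\sum_{k=1}^N\chi(a)(x_k)\cdot\nabla_{x_k}.
\]
For $\eta\in C^1(\T^{Nd})$ we have, in time-integrated form,
\begin{align}
\frac d{dt}\dual{(f^\eps_t)^{\otimes N}}{\eta}&=\frac1\eps\dual{(f^\eps_t)^{\otimes N}}{\TT\eta},\label{tens1}\\
\frac d{dt}\dual{(f^\eps_t)^{\otimes N}}{v_k\eta}&=\frac1\eps\dual{(f^\eps_t)^{\otimes N}}{v_k\TT\eta}+\frac1{\eps^2}\big\langle(f^\eps_t)^{\otimes N},\big(\chi(m^\eps_t)(x_k)-v_k\big)\eta\big\rangle.\label{tens2}
\end{align}
Indeed, for $\eta=\xi_1\otimes\dots\otimes\xi_N$ with smooth factors, this is \eqref{eq:moments} combined with the Leibniz rule, and such products span a dense subspace of $C^1(\T^{Nd})$.

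\begin{proposition}[Corrector]\label{prop:corrector}
For every $\varphi\in C^\infty(\T^{Nd})$, the process
\[
\big\langle(f^\eps_t)^{\otimes N},\varphi+\eps(\TT+\TT_{n^\eps_t})\varphi\big\rangle\quad\text{has drift}\quad\big\langle(f^\eps_t)^{\otimes N},\TT(\TT+\TT_{n^\eps_t})\varphi\big\rangle.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
By \eqref{tens1} and \eqref{tens2},
\[
\frac d{dt}\dual{f_t^{\otimes N}}{\varphi+\eps\TT\varphi}=\dual{f_t^{\otimes N}}{\TT^2\varphi}+\frac1\eps\dual{f_t^{\otimes N}}{\TT_{m^\eps_t}\varphi}.
\]
By \eqref{tens1}, the linear form $\ell_t(a)=\eps\dual{f_t^{\otimes N}}{\TT_a\varphi}$ has derivative $\dot\ell_t(a)=\dual{f_t^{\otimes N}}{\TT\TT_a\varphi}$. Lemma~\ref{lem:product} and \eqref{eq:drifts} show that $\ell_t(n^\eps_t)$ has drift
\[
\dual{f_t^{\otimes N}}{\TT\TT_{n^\eps_t}\varphi}-\frac1\eps\dual{f_t^{\otimes N}}{\TT_{m^\eps_t}\varphi}.
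\]
The singular terms cancel in the sum.
\end{proof}

\subsection{The limit generator}

By \eqref{def:coeff}, $K^*\nabla\rho+\Psi\rho=K(M)\nabla\rho+\E[\divv(\rho\chi(m_0))\,(U_0U_1\chi)(m_0)]$. The adjoint of $\rho\mapsto\divv(K^*\nabla\rho+\Psi\rho)$ is therefore
\[
L\xi=K(M):D^2\xi+\E\big[\chi(m_0)\cdot\nabla\big((U_0U_1\chi)(m_0)\cdot\nabla\xi\big)\big].
\]
Let $L_{x_k}$ be $L$ acting in the variable $x_k$, and define
\begin{equation}\label{def:LN}
L_N\varphi=\sum_kL_{x_k}\varphi+\sum_{k\ne l}\Gamma(x_k,x_l):\nabla_{x_k}\nabla_{x_l}\varphi.
\end{equation}
The coefficients of $L_N$ are of class $C^1$, since $r\ge3$. When $f^\eps_t$ is replaced by $\rho^\eps_t\bar M^\eps_t$, the drift in Proposition~\ref{prop:corrector} becomes $\dual{(\rho^\eps_t)^{\otimes N}}{Y^\eps_t}$, where
\begin{equation}\label{def:Y}
Y_t=\int_{V^N}\big[\TT(\TT+\TT_{n_t})\varphi\big]\,\bar M_t^{\otimes N}\,d\nu^{\otimes N}
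\end{equation}
is a bounded stationary process with values in $C^1(\T^{Nd})$.

\begin{lemma}\label{lem:mean}
We have $\E Y_0=L_N\varphi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
The bracket in \eqref{def:Y} is the sum over $k,l$ of $v_k\cdot\nabla_{x_k}[(v_l+\chi(n_t)(x_l))\cdot\nabla_{x_l}\varphi]$. By \eqref{eq:MM}, the term with $l=k$ contributes
\[
K(\bar M_0)(x_k):D^2_{x_k}\varphi+\chi(w_0)(x_k)\cdot\nabla_{x_k}\big(\chi(n_0)(x_k)\cdot\nabla_{x_k}\varphi\big)
\]
to $Y_0$. Its expectation is $L_{x_k}\varphi$, by $\E\bar M_0=M$ and \eqref{corr1}. The terms with $l\ne k$ contribute $B(w_0,w_0+n_0)$, where
\[
B(a,a')=\sum_{k\ne l}\big(\chi(a)(x_k)\otimes\chi(a')(x_l)\big):\nabla_{x_k}\nabla_{x_l}\varphi.
\]
This form is symmetric. By \eqref{corr2} the expectation is $\E B(m_0,n_0)$, which is the second sum in \eqref{def:LN}.
\end{proof}

\begin{lemma}[Ellipticity]\label{lem:elliptic}
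The operator $S$ is non-negative, $L_N$ is uniformly elliptic, and
\begin{equation}\label{eq:parab}
p\cdot\big(K^*(x)-\Gamma(x,x)\big)p\ge c|p|^2,\qquad x\in\T^d,\ p\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
Inequality \eqref{corr3} with $\ell(a)=\dual{\chi(a)}{\zeta}$ gives $\dual{S\zeta}{\zeta}\ge0$. Next take $B(a,a')=(p\cdot\chi(a)(x))(p\cdot\chi(a')(x))$. By \eqref{corr1} and \eqref{corr2}, the left-hand side of \eqref{eq:parab} equals
\begin{align*}
p\cdot K(M)p+\E B(w_0,n_0)-\E B(m_0,n_0)&=p\cdot K(M)p-\E B(w_0,w_0)\\
&=\E\int_V\big|p\cdot(v-\chi(w_0)(x))\big|^2\bar M_0\,d\nu.
\end{align*}
Since $\bar M_0\ge3\alpha/4$ and $J(1)=0$, this is at least $\frac{3\alpha}4\,p\cdot K(1)p$, which proves \eqref{eq:parab}. Finally, the second-order coefficients of $L_N$ define the quadratic form
\[
\sum_kp_k\cdot\big(K^*(x_k)-\Gamma(x_k,x_k)\big)p_k+\sum_{k,l}p_k\cdot\Gamma(x_k,x_l)p_l,
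\]
and the last sum is non-negative by \eqref{corr3} with $\ell(a)=\sum_kp_k\cdot\chi(a)(x_k)$.
\end{proof}

\section{Tightness}\label{sec:tight}

\subsection{Weighted entropy estimate}

The time derivative of the relative entropy $\iint|f^\eps|^2/\bar M^\eps$ contains a term of order $1/\eps$ that the dissipation does not control. We remove it with a weight of the form $1+O(\eps)$.

\begin{proof}[Proof of Theorem~\ref{th:main}, part (ii)]
Write $\bar M$, $\check M$ for $\bar M^\eps_t$, $\check M^\eps_t$, and put $h=f/\bar M$. Double integrals are over $\T^d\times V$. We claim that, for $\eta\in C^1(\T^d)$ independent of time,
\begin{equation}\label{eq:entropy}
\frac d{dt}\iint\eta h^2\bar M=Q_t(\eta):=-\frac1{\eps^2}\iint\eta\,(h-\rho)^2(\check M+\bar M)+\frac1\eps\iint h^2\,v\cdot(\bar M\nabla\eta-\eta\nabla\bar M).
\end{equation}
By density it suffices to prove the time-integrated identity for $f_\ini\in L^2(V;H^1(\T^d))$, in which case \eqref{eq:kin} holds in $L^2$. By \eqref{eq:MM},
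\[
\partial_t(h^2\bar M)=2h\,\partial_tf-h^2\partial_t\bar M=-\frac{v\cdot\nabla(f^2)}{\eps\bar M}+\frac1{\eps^2}\big(2\rho h\check M-h^2\check M-h^2\bar M\big).
\]
The last bracket has the same integral over $V$ as $-(h-\rho)^2(\check M+\bar M)$, because $\check M$ and $\bar M$ have mass $1$ and $\int_Vh\bar M\,d\nu=\rho$. Multiplying by $\eta$ and integrating by parts gives \eqref{eq:entropy}.

Now define
\[
\eta_t=1-\eps\divv\chi(w^\eps_t+n^\eps_t),\qquad\HH_t=\iint\eta_th^2\bar M.
\]
Since $r\ge3$, we have $\|\eta_t-1\|_{C^1}\le C\eps$. Suppose first that $\eps\le\eps_0$, where $\eps_0$ is so small that $\frac12\le\eta_t\le\frac32$. Then $\HH_t$, $\|h_t\|^2$ and $\|f_t\|^2$ are comparable. Apply Lemma~\ref{lem:product} to $w^\eps+n^\eps$ and to the form $a\mapsto-\eps\iint\divv\chi(a)\,h^2\bar M$, whose derivative is given by \eqref{eq:entropy}. By \eqref{eq:drifts}, $\HH$ has drift
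\[
G_t=Q_t(\eta_t)+\frac1\eps\iint h^2\bar M\divv\chi(w^\eps_t)\le-\frac{3\alpha}{4\eps^2}\|h-\rho\|^2+C\|h\|^2+\frac1\eps\iint h^2\beta,
\]
where $\beta=\bar M\divv\chi(w^\eps_t)-v\cdot\nabla\bar M$. The function $\beta$ is bounded, and $\int_V\beta\,d\nu=0$ by \eqref{eq:MM}. As $\|\rho\|\le C\|h\|$, it follows that
\[
\frac1\eps\iint h^2\beta=\frac1\eps\iint(h^2-\rho^2)\beta\le\frac C\eps\|h-\rho\|\,\|h\|\le\frac\alpha{4\eps^2}\|h-\rho\|^2+C\|h\|^2.
\]
Since $g=(h-\rho)\bar M$, we obtain
\begin{equation}\label{eq:driftH}
G_t\le C_0\HH_t-c\,\eps^{-2}\|g_t\|^2.
\end{equation}
For $\eps>\eps_0$ we take $\eta_t=1$ instead, and \eqref{eq:driftH} follows directly from \eqref{eq:entropy}.

By \eqref{eq:driftH} and Lemma~\ref{lem:product},
\[
X_t=e^{-C_0t}\HH_t+\frac c{\eps^2}\int_0^te^{-C_0s}\|g_s\|^2\,ds
\]
is a non-negative supermartingale, and $X_0\le CC_\ini^2$. The left-hand side of \eqref{est:as} is at most $Ce^{C_0t}X_t$, so taking expectations gives \eqref{est:mean}. That left-hand side is also continuous in $t$. Hence \eqref{est:as} follows from Doob's inequality $\PP(\sup_{t\in\mathbb Q_+}X_t>\lambda)\le\E X_0/\lambda$.
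\end{proof}

\subsection{Time increments}

Let $\sigma_0=d+3$, and let $\MM$ be the set of non-negative measures on $\T^d$ of mass at most $C_\ini$. It is compact for the distance of $H^{-\sigma_0}(\T^d)$, which induces on it the topology of weak convergence.

We use Kurtz's criterion \cite[Chapter~3, Theorem~8.6 and Remark~8.7]{EK} in the following form. A sequence of continuous processes $X^j$ with values in a compact metric space, adapted to filtrations $(\F^j_t)$, is tight for locally uniform convergence if
\[
\E\big[\mathrm{dist}(X^j_t,X^j_s)^2\,\big|\,\F^j_s\big]\le C(t-s+\eps_j)\quad\text{for all }s\le t,\qquad\text{where }\eps_j\to0.
\]
The criterion is stated in \cite{EK} for the Skorokhod space. Continuous paths form a closed subset of that space, on which its topology is that of locally uniform convergence.

\begin{proposition}\label{prop:tight}
Along every sequence $\eps\to0$, $(\rho^\eps)$ is tight in $C([0,T];\MM)$ and in $C([0,T];H^{-\sigma}(\T^d))$ for all $\sigma>0$.
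\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $\xi\in C^\infty(\T^d)$ and $z_t=\dual{\rho_t}{\xi}$. Proposition~\ref{prop:corrector} with $\varphi=\xi^{\otimes N}$ and the bound \eqref{eq:mass} give
\[
\big|\E[z_t^N-z_s^N|\F^\eps_s]\big|\le C\|\xi\|^N_{C^2}(t-s+\eps),\qquad N=1,2.
\]
Since $(z_t-z_s)^2=z_t^2-z_s^2-2z_s(z_t-z_s)$, we get $\E[(z_t-z_s)^2|\F^\eps_s]\le C\|\xi\|^2_{C^2}(t-s+\eps)$. We sum over the real Fourier basis and use $2\sigma_0-4>d$ to obtain
\[
\E\big[\|\rho_t-\rho_s\|^2_{H^{-\sigma_0}}\,\big|\,\F^\eps_s\big]\le C(t-s+\eps).
\]
This proves tightness in $C([0,T];\MM)$. By \eqref{est:as}, $\sup_{t\le T}\|\rho_t\|$ is bounded in probability, uniformly in $\eps$. By interpolation, a set of paths that is relatively compact in $C([0,T];H^{-\sigma_0})$ and uniformly bounded in $L^2(\T^d)$ is relatively compact in $C([0,T];H^{-\sigma})$ for every $\sigma>0$.
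\end{proof}

\subsection{Passage to the limit}

\begin{definition}\label{def:MP}
Let $(\mu_t)_{t\le T}$ be an adapted process of finite signed measures on $\T^d$, continuous in $H^{-\sigma_0}$, whose total variation satisfies $\sup_t\E\|\mu_t\|^p_{TV}<\infty$ for all $p\ge1$. It solves the \emph{martingale problem} if $\mu_0=\rho_\ini$ and, for every $N$ and every trigonometric polynomial $\varphi$ on $\T^{Nd}$, the process $\dual{\mu_t^{\otimes N}}{\varphi}$ has drift $\dual{\mu_t^{\otimes N}}{L_N\varphi}$.
\end{definition}

\begin{proposition}\label{prop:MP}
Let $\mu$ be the limit in law of $\rho^\eps$ in $C([0,T];\MM)$ along a sequence $\eps\to0$. Then $\mu$ solves the martingale problem for its own filtration.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:MP}]
Clearly $\mu_0=\rho_\ini$. Fix $s<t\le T$ and a bounded continuous function $\Theta$ on $C([0,s];\MM)$. The functional
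\[
\Phi(\mu)=\Theta(\mu|_{[0,s]})\Big(\dual{\mu_t^{\otimes N}-\mu_s^{\otimes N}}{\varphi}-\int_s^t\dual{\mu_u^{\otimes N}}{L_N\varphi}\,du\Big)
\]
is bounded and continuous on $C([0,T];\MM)$, so it suffices to show that $\E\Phi(\rho^\eps)\to0$.

By \eqref{eq:mass}, the corrector in Proposition~\ref{prop:corrector} contributes $O(\eps)$, and $\|f_u^{\otimes N}-(\rho_u\bar M^\eps_u)^{\otimes N}\|_{L^1}\le NC_\ini^{N-1}\|g_u\|$. By \eqref{est:mean} we may thus replace $f$ by $\rho\bar M^\eps$ in the drift, at a cost $O(\eps)$. With Lemma~\ref{lem:mean}, this gives
\[
\E\Phi(\rho)=\int_s^t\E\Big[\Theta(\rho|_{[0,s]})\,\dual{\rho_u^{\otimes N}}{Y^\eps_u-\E Y_0}\Big]du+O(\eps).
\]
Fix $\tau>0$ and put $\delta=\tau\eps^2$. The times $u\le s+\delta$ contribute at most $C\delta$. For $u>s+\delta$ we replace $\rho_u$ by $\rho_{u-\delta}$. Since \eqref{tens1} holds pathwise and $Y$ is bounded in $C^1$, this costs at most $C\delta/\eps=C\tau\eps$. All the factors except $Y^\eps_u$ are now $\F^\eps_{u-\delta}$-measurable. Conditioning on this $\sigma$-algebra and using stationarity, we find
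\[
\limsup_{\eps\to0}|\E\Phi(\rho^\eps)|\le C\,\E\big\|\E[Y_0|\F_{-\tau}]-\E Y_0\big\|_{C^1},
\]
with $C$ independent of $\tau$. By Lemma~\ref{lem:memory}, the right-hand side tends to $0$ as $\tau\to\infty$.
\end{proof}

\section{The limit equation}\label{sec:limit}

\subsection{The variational solution}

We use the following case of \cite[Theorems~4.2.4 and~4.2.5]{PR}. Let $A\colon H^1\to H^{-1}$ and $(B_j)_j\colon H^1\to\ell^2(L^2)$ be bounded linear maps such that
\begin{equation}\label{eq:coercive}
2\dual{A\rho}{\rho}+\sum_j\|B_j\rho\|^2\le-c\|\rho\|^2_{H^1}+C\|\rho\|^2,
\end{equation}
and let $W^j$ be independent real Brownian motions. Then, for each datum in $L^2$, the equation $d\rho=A\rho\,dt+\sum_jB_j\rho\,dW^j$ has a unique solution in the sense of Section~\ref{sec:main}, and It\^o's formula holds for $\|\rho\|^2$.

\begin{proposition}\label{prop:SPDE}
Equation~\eqref{eq:lim} has a unique solution $\rho^0$, and $\rho^0$ solves the martingale problem.
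\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:SPDE}]
The operator $S$ is compact, symmetric and non-negative, with range in $C^2$. Multiply its normalized eigenfunctions by the square roots of their eigenvalues. This gives vector fields $q_j\in C^2$ such that $S^{1/2}W=\sum_jq_jW^j$ and
\[
\sum_j\dual{q_j}{\zeta}^2=\dual{S\zeta}{\zeta}=\E\big[\dual{\chi(m_0)}{\zeta}\dual{\chi(n_0)}{\zeta}\big].
\]
Take $\zeta=p\kappa$ and then $\zeta=\nabla\kappa$, where $p\in\R^d$ and $\kappa$ is a smooth approximation of the Dirac mass at $x$. Fatou's lemma yields
\[
\sum_j|p\cdot q_j(x)|^2\le p\cdot\Gamma(x,x)p,\qquad\sum_j|\divv q_j(x)|^2\le C.
\]
Hence the maps $A\rho=\divv(K^*\nabla\rho+\Psi\rho)$ and $B_j\rho=\sqrt2\divv(\rho q_j)$ are bounded as required, and
\[
2\dual{A\rho}{\rho}+\sum_j\|B_j\rho\|^2\le-2\int_{\T^d}\nabla\rho\cdot\big(K^*(x)-\Gamma(x,x)\big)\nabla\rho\,dx+C\|\rho\|\,\|\rho\|_{H^1}.
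\]
By \eqref{eq:parab} this implies \eqref{eq:coercive}, so $\rho^0$ exists and is unique.

In It\^o's formula for $\|\rho^0\|^2$, the $dt$ term is at most $C\|\rho^0\|^2$. The stochastic term is $\sqrt2\sum_j\dual{|\rho^0|^2}{\divv q_j}\,dW^j$, whose quadratic variation is at most $C\|\rho^0\|^4dt$. It\^o's formula for $\|\rho^0\|^{2k}$, stopping and Gr\"onwall's lemma then give $\sup_{t\le T}\E\|\rho^0_t\|^{2k}<\infty$ for every integer $k\ge1$.

For smooth $\xi$, the process $\dual{\rho^0}{\xi}$ has drift $\dual{\rho^0}{L\xi}$, and its covariation with $\dual{\rho^0}{\xi'}$ is $2\dual{S(\rho^0\nabla\xi)}{\rho^0\nabla\xi'}\,dt$. By It\^o's formula for a product and the moment bounds, $\dual{(\rho^0)^{\otimes N}}{\varphi}$ has drift $\dual{(\rho^0)^{\otimes N}}{L_N\varphi}$ when $\varphi=\xi_1\otimes\dots\otimes\xi_N$. Every trigonometric polynomial is a finite sum of such products.
\end{proof}

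\subsection{Identification of the moments}

\begin{proposition}\label{prop:moments}
Let $0\le t_1\le\dots\le t_k\le T$ and $\xi_1,\dots,\xi_k\in C^\infty(\T^d)$. Then $\E\prod_i\dual{\mu_{t_i}}{\xi_i}$ has the same value for all solutions $\mu$ of the martingale problem.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Fix $\delta\in(0,1)$. The operator $L_N$ is uniformly elliptic with $C^1$ coefficients. By Schauder's theorem \cite[Chapter~IV, Theorem~5.1]{LSU}, for each $\varphi\in C^{2+\delta}(\T^{Nd})$ the problem $\partial_t\psi=L_N\psi$, $\psi_0=\varphi$, has a unique solution in $C^{1+\delta/2,2+\delta}([0,T]\times\T^{Nd})$. We denote it by $\psi_t=P^N_t\varphi$.

Fix $t\le T$. If $\phi_s$ is a trigonometric polynomial whose coefficients are $C^1$ functions of $s\in[0,t]$, Lemma~\ref{lem:product} shows that $\dual{\mu_s^{\otimes N}}{\phi_s}$ has drift $\dual{\mu_s^{\otimes N}}{(\partial_s+L_N)\phi_s}$. Approximation by Fej\'er sums in the space variables extends this to all $\phi\in C^{1,2}([0,t]\times\T^{Nd})$. The choice $\phi_s=P^N_{t-s}\varphi$ gives
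\begin{equation}\label{eq:duality}
\E\big[\dual{\mu_t^{\otimes N}}{\varphi}\,\big|\,\mu_u,\ u\le s\big]=\dual{\mu_s^{\otimes N}}{P^N_{t-s}\varphi}.
\end{equation}
Consider now $\E\prod_{i=1}^k\dual{\mu_{t_i}^{\otimes N_i}}{\varphi_i}$, with arbitrary $N_i\ge1$ and $\varphi_i\in C^{2+\delta}$. For $k=1$ it equals $\dual{\rho_\ini^{\otimes N_1}}{P^{N_1}_{t_1}\varphi_1}$. For $k>1$, \eqref{eq:duality} lets us replace the last two factors by the single factor
\[
\big\langle\mu_{t_{k-1}}^{\otimes(N_{k-1}+N_k)},\ \varphi_{k-1}\otimes P^{N_k}_{t_k-t_{k-1}}\varphi_k\big\rangle.
\]
By induction on $k$, the expectation does not depend on $\mu$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (i)]
By Proposition~\ref{prop:tight}, every sequence $\eps\to0$ has a subsequence along which $\rho^\eps$ converges in law to a process $\mu$, both in $C([0,T];\MM)$ and in $C([0,T];H^{-\sigma})$. By Propositions~\ref{prop:MP} and~\ref{prop:SPDE}, both $\mu$ and $\rho^0$ solve the martingale problem. By Proposition~\ref{prop:moments}, in which repeated factors are allowed, the random vectors $(\dual{\mu_{t_i}}{\xi_i})_{i\le k}$ and $(\dual{\rho^0_{t_i}}{\xi_i})_{i\le k}$ have the same moments. The first vector is bounded, so its moments determine its law, and the two vectors have the same law. These laws determine a probability measure on $C([0,T];H^{-\sigma})$. Thus every limit point has the law of $\rho^0$, and the whole family converges.
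\end{proof}

\section{Appendix: a counterexample to the deterministic bound}

With positive probability, the driving process below stays frozen during a macroscopic time. The density then concentrates at the critical points of the frozen field, and this is incompatible with an error of order $\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take $d=1$, $r=3$, $V=(-1,1)$, $d\nu=dv/2$, $M=1$, $\alpha=1/2$ and $f^\eps_\ini=1$. Let $m_*$ be a multiple of $\cos2\pi x$ with $\|m_*\|_F=b=1/8$, and let $\mathtt F$ be the segment $[-m_*,m_*]$, which is closed and convex. At the times of a Poisson process of rate $1$, let $m_t$ be reset to $m_*$ or $-m_*$ according to independent fair coins. This stationary process is centred and stochastically continuous. Using the same resets for any two initial laws gives \eqref{hyp:mix} with $\gamma(t)=2e^{-t}$. Its generator is a bounded operator on bounded Borel functions, so the generator bound assumed in \cite{CV} holds. The third moment of $M$ vanishes. All the hypotheses of \cite{CV} are therefore satisfied.

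Suppose that, for some constant $A$ and along a sequence $\eps\to0$, we have $\int_0^1\|g_t\|^2dt\le A^2\eps^2$ almost surely. The event that $m_t=m_*$ for all $t\in[-\eps^{-1},\eps^{-2}]$ has positive probability. For each $\eps$ we can thus fix an outcome in this event for which the bound holds. Then $\|w^\eps_t-m_*\|_F\le e^{-1/\eps}$ for $t\in[0,1]$. Here $\chi(a)=\frac13\partial_xa$ and $K(\bar M_t)=\frac13$, so
\[
K(f)=\tfrac13\rho+K(g),\qquad j:=J(f)-\tfrac13\rho\,\partial_xm_*=J(g)+\tfrac13\rho\,\partial_x(w^\eps-m_*).
\]
In particular $\int_0^1K(g_t)\,dt\to0$ in $L^2$ and, for smooth $\xi$,
\[
\Big|\int_0^1\dual{j_t}{\xi}\,dt\Big|\le A\eps\|\xi\|+e^{-1/\eps}\|\xi\|_\infty.
\]
On $[0,1]$, the equations \eqref{eq:moments} read
\[
\eps\,\partial_t\rho+\partial_x\big(\tfrac13\rho\,\partial_xm_*+j\big)=0,\qquad\eps\,\partial_tJ(f)+\partial_x\big(\tfrac13\rho+K(g)\big)=-\frac j\eps.
\]
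Along a subsequence, $\int_0^1\rho_t\,dt$ converges weakly to a probability measure $\mu$ on $\T$. Test the first equation against $m_*$ and the second against $\xi$, and integrate over $[0,1]$. Since $\rho$ and $J(f)$ are bounded by $1$ in $L^1$, the time derivatives disappear in the limit, and we obtain
\[
\dual{\mu}{|\partial_xm_*|^2}=0,\qquad|\dual{\mu}{\partial_x\xi}|\le3A\|\xi\|.
\]
By the first relation, $\mu$ is supported in $\{0,\frac12\}$. By the second, $\partial_x\mu\in L^2(\T)$, so $\mu$ has a density. This is a contradiction.
\end{proof}

\end{document}
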